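# Optimal dynamical stabilization of many unstable modes at the cost of one

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unstable oscillator can be kept bounded by a periodic stiffness. For one degree of freedom, Lazarus and Trélat found the cheapest such modulation: a square pulse whose duration, for long periods, is set by the ground state of a finite potential well. Here we treat $N$ degrees of freedom. If the fastest instability is simple and the available positive stiffness is at least as large as the negative one, we prove that the minimal cost of stabilizing all the modes converges to the cost of the fastest mode alone. When the growth rates are distinct, one pulse of a single, slightly tilted spring is enough, and the other modes add an exponentially small cost whose leading term we compute exactly. This is up to $N$ times cheaper than optimal stabilization mode by mode.

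## I. Introduction

Periodic modulation can hold a system near an unstable equilibrium without any measurement of its state [3]. In the Kapitza regime of fast modulation, the effect extends to chains of pendulums [4] and to general linear systems [5]. In the opposite regime, the system is left to diverge for most of a long period and is caught by a short pulse of positive stiffness [6].

Lazarus and Trélat [1,2] determined the smallest integrated stiffness for which such a modulation works with one degree of freedom, and asked what happens with more state variables. Later work carried their quantum analogy to waves in periodic media [7]. For coupled oscillators, Lyapunov-type criteria give sufficient conditions for stability [8,9], but we know of no determination of the minimal cost. One might expect each unstable mode to need its own bound state. The costs would then add up, as they do in the sharp matrix Lieb–Thirring inequality [10].

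We show that they do not. We first prove a lower bound that holds for every period and does not depend on the number of modes. We then construct a control that reaches this bound for long periods, and we find the exact next term of the optimal cost. The methods draw on three known ideas: invariant cones [11], the mixing of Lyapunov exponents by small perturbations when exponential separation is lost [12], and pole assignment by periodic gains [13]. The contribution here is the sharp cost and the controls that attain it. Proofs are in the appendices.

## II. Theory

We consider the mass-normalized system

$$\ddot x+\big(U^-+V(t)\big)x=0,\qquad x\in\mathbb R^N. \tag{1}$$

In modal coordinates the natural stiffness is $U^-=\mathrm{diag}(u_1,\dots,u_N)$, with $u_1\le\dots\le u_N$. The first $n\ge1$ modes are unstable, $u_j=-\kappa_j^2$ with $\kappa_j>0$, and $u_j\ge0$ for $j>n$. We write $u^-=u_1$ and $\kappa=\kappa_1$.

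The control $V(t)$ is a measurable, real symmetric, $T$-periodic matrix with

$$0\le V(t)\le\Delta\,\mathrm{Id},\qquad \Delta=u^+-u^-,\qquad u^+>0 .$$

We call $V$ *stabilizing* if every solution of Eq. (1) is bounded. The minimal cost is

$$J(T)=\inf\Big\{\int_0^T\operatorname{tr}V\,dt:\ V\text{ is stabilizing}\Big\}.$$

The trace is the total stiffness of the added springs. For $N=1$ this is the cost of Ref. [1], up to the constant $Tu^-$.

We use the scalar result in the following form [2, Theorem 1]. Let $\omega=\sqrt{u^+}$. If $0\le v\le\Delta$ and $\ddot y+(v-\kappa^2)y=0$ has a nontrivial $T$-periodic solution, then $\int_0^Tv\,dt\ge\Delta T^+(T)$. Here $T^+$ is the smallest positive root of

$$\omega\tan(\omega T^+/2)=\kappa\tanh\big(\kappa(T-T^+)/2\big). \tag{2}$$

Equality holds for a square pulse. As $T\to\infty$, $T^+(T)$ increases to

$$L=\frac2\omega\arctan\frac\kappa\omega ,$$

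the duration called $T^+_{0\infty}$ in Ref. [1]. We set $\ell=L/2$. We denote by $V_0$ the pulse equal to $\Delta e_1e_1^{\mathsf T}$ for $|t|<\ell$ and to zero for the rest of the period.

### A. Minimal stiffness for bounded solutions

A matrix control can turn a growing motion towards slower modes, so the scalar bound does not apply directly. Let $u_*$ be the smallest eigenvalue of $U^-$ strictly above $u^-$, and set

$$\eta=\Big(3+\frac{4\kappa^2}{u_*-u^-}\Big)^{-1},$$

with $\eta=1$ if there is no such eigenvalue.

**Theorem 1.** *Assume $u^+\ge|u^-|$. For all $N$, $U^-$ and $T$, every stabilizing control satisfies*

$$\int_0^T\operatorname{tr}V\,dt\ \ge\ \int_0^T\|V\|\,dt\ \ge\ \Delta T^+(\eta T).$$

Here $\|V\|$ is the operator norm. For $N=1$, this is the scalar bound.

### B. One pulse for all modes

When $n\ge2$ and $\kappa_1>\kappa_2$, we set

$$\epsilon=e^{-(\kappa_1-\kappa_2)T/2}.$$

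**Theorem 2.** *Let $u^+>0$ and $u_1<u_2$. Then $\limsup_{T\to\infty}J(T)\le\Delta L$.*

*Suppose moreover that $N=n\ge2$ and that the rates $\kappa_j$ are distinct. Fix distinct angles $\vartheta_1,\dots,\vartheta_n\in(0,\pi)$. For all large $T$, there is a control with Floquet multipliers $e^{\pm i\vartheta_j}$ that has the form*

$$V(t)=\Delta\,\nu(t)\nu(t)^{\mathsf T},\qquad |\nu|=1,\qquad \nu=e_1+O(\epsilon),$$

*on one interval of length $L+O(\epsilon^2)$, and vanishes for the rest of the period.*

This control is bang-bang with two switchings, as in Ref. [1]. The mechanism is that $V_0$ sends the fastest growing solution onto a decaying one. This cancels the leading exponential in all $n$ independent coefficients of the characteristic polynomial of the monodromy matrix. Small changes of the duration and of the $n-1$ transverse components of $\nu$ then suffice to prescribe these coefficients.

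### C. Optimal cost in the large $T$ limit

**Theorem 3.** *Assume $u^+\ge|u^-|$ and $u_1<u_2$.*

*(i) Whatever the number of modes,*

$$\lim_{T\to\infty}J(T)=\Delta L .$$

*Stabilizing controls whose cost tends to $\Delta L$ satisfy $\|V-V_0\|_{L^1(-T/2,T/2)}\to0$ after a time shift.*

*(ii) If $n\ge2$ and $\kappa_1>\dots>\kappa_n$, then*

$$J(T)=\Delta L+\Big(\frac{4\kappa\,e^{\kappa L}}{1-q}+o(1)\Big)e^{-(\kappa_1-\kappa_2)T}, \tag{3}$$

*where, with $\omega_2=\sqrt{\Delta-\kappa_2^2}$,*

$$q=e^{\kappa_2L}\,\frac{\omega_2\cos\omega_2\ell-\kappa_2\sin\omega_2\ell}{\omega_2\cos\omega_2\ell+\kappa_2\sin\omega_2\ell}\in(-1,1).$$

Both terms of Eq. (3) depend only on the two fastest modes. They are attained by tilting $\nu$ towards $e_2$ with a profile proportional to $\epsilon\sin(\omega_2t)/\cos(\omega t)$, with smaller tilts towards the other unstable modes.

## III. Analytical proof of concept

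### A. A chain of inverted pendulums

Take $N$ identical inverted pendulums with growth rate $\kappa$, joined by springs of stiffness $k_0$, with free ends. For $0<4k_0<\kappa^2$, all modes are unstable, with distinct rates

$$\kappa_j^2=\kappa^2-4k_0\sin^2\frac{(j-1)\pi}{2N}.$$

Choose $u^+=|u^-|$, so that $\Delta=2\kappa^2$ and $\Delta L=\pi\kappa$. For controls that are diagonal in the modal basis, the scalar result gives the limiting cost

$$\sum_{j=1}^N\frac{2\Delta}{\sqrt{\Delta-\kappa_j^2}}\arctan\frac{\kappa_j}{\sqrt{\Delta-\kappa_j^2}} .$$

This approaches $N\pi\kappa$ for weak coupling. By Theorem 3, the true limiting cost is $\pi\kappa$ for every $N$ and every such $k_0$. It is reached with one spring acting on the collective coordinate $\nu(t)\cdot x$.

### B. Range of validity

The saving requires a long period. As $T\to0$, the monodromy matrix is $\mathrm{Id}+T\bar{\mathcal A}+O(T^2)$, where $\bar{\mathcal A}$ generates the averaged system. Stability then forces $U^-+\bar V\ge-o(1)$, with $\bar V$ the mean of $V$. Hence $J(T)/T\to\sum_j\kappa_j^2$, and the costs add up in the Kapitza limit.

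The condition $u^+\ge|u^-|$ holds for the compass experiment of Ref. [1], where $u^+/|u^-|\approx18$. We do not claim that the threshold is sharp, but some condition of this kind is necessary.

**Proposition 4.** *Let $N=n=2$, with $\kappa_2<\kappa$ sufficiently close to $\kappa$. Then $\limsup_{T\to\infty}J(T)$ is bounded independently of $u^+>0$, whereas $\Delta L\to\infty$ as $u^+\to0$.*

With weak springs, a second unstable mode can therefore make stabilization cheaper.

Finally, suppose that $u^+\ge|u^-|$ and that $u^-$ has multiplicity $m_0>1$. Stabilizing $m_0-1$ of these directions separately, Theorems 1 and 2 place every limit point of $J(T)$ in $[\Delta L,m_0\Delta L]$. We have not determined the exact value in this nongeneric case.

## IV. Conclusions

The square-well condition of Lazarus and Trélat gives the long-period cost of stabilizing an entire system, under the hypotheses of Theorem 3. The remaining modes are handled by a small tilt of the pulse, at the exponentially small cost given in Eq. (3).

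These results concern linear, undamped motion and, as in the scalar case, require fine tuning at large $T$. The case of a repeated fastest rate, the exact threshold on $u^+/|u^-|$, and the size of nonlinear stability regions remain open.

## Appendix A: Lower bound on the cost

Throughout this appendix $u^+\ge|u^-|$, that is, $\Delta\ge2\kappa^2$.

### 1. A Riccati inequality

Let $D=U^-+\kappa^2\mathrm{Id}\ge0$, and let $P$ be the orthogonal projector on $\ker D$. Set

$$z=\kappa x+\dot x,\qquad w=\kappa x-\dot x,\qquad f=Vx,\qquad E=|z|^2+|w|^2+2x\cdot Dx .$$

Equation (1) gives

$$P\dot z=\kappa Pz-Pf,\qquad \dot E=2\kappa(|z|^2-|w|^2)-2(z-w)\cdot f. \tag{A1}$$

When $Pz\neq0$, define $r\ge0$ by $1+r^2=E/|Pz|^2$. Thus $r$ is the tangent of the angle, in the norm $\sqrt E$, between the state and the fastest growing subspace. For a nonzero solution, $Pz$ cannot vanish while $r$ stays bounded. Put

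$$\theta=\|V\|/\Delta\in[0,1],\qquad G(r)=\frac{\Delta}{2\kappa}(1+r)^2-2\kappa r>0 .$$

The substitution $p=\kappa(1-r)/(1+r)$ gives

$$\int_0^\infty\frac{dr}{G(r)}=\int_{-\kappa}^{\kappa}\frac{dp}{\omega^2+p^2}=L. \tag{A2}$$

**Lemma A.** *Almost everywhere,*

$$\dot r\le\theta\,G(r)-2\kappa\eta(1-\theta)\,r. \tag{A3}$$

*If $u_1<u_2$ and $r>0$, the equality $\Delta\dot r=G(r)\operatorname{tr}V$ forces $V=\Delta e_1e_1^{\mathsf T}$.*

*Proof.* The function $r$ is locally Lipschitz, so $\dot r=0$ almost everywhere on $\{r=0\}$. At a time when $r>0$, rescale the solution so that $e=Pz$ is a unit vector. Write $z=e+z_\perp$ and $d=2x\cdot Dx$, so that $r^2=|z_\perp|^2+|w|^2+d$. By Eq. (A1),

$$r\dot r=\frac1{2\kappa}\,\xi_1\cdot V\xi_2-\kappa(2|w|^2+d),$$

where $\xi_1=r^2e-z_\perp+w$ and $\xi_2=e+z_\perp+w$.

Since $V\ge0$, polarization gives $4r\,\xi_1\cdot V\xi_2\le\Delta\theta\,|\xi_1+r\xi_2|^2$. Moreover

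$$\xi_1+r\xi_2=\big[r(1+r)e+(r-1)z_\perp\big]+(1+r)w .$$

Using $|\alpha+\beta|^2\le2|\alpha|^2+2|\beta|^2$ and then $(1+r)^2\ge4r$, we get

$$
\begin{aligned}
|\xi_1+r\xi_2|^2&\le4r^2(1+r)^2-8r|z_\perp|^2-2(1+r)^2d\\
&\le4r^2(1+r)^2-8r(|z_\perp|^2+d).
\end{aligned} \tag{A4}
$$

Because $\Delta/\kappa\ge2\kappa$, it follows that

$$r\dot r\le\theta\,rG(r)-\theta\kappa d-(1-\theta)\kappa(2|w|^2+d). \tag{A5}$$

Now $z_\perp=(\mathrm{Id}-P)(2\kappa x-w)$ and $|(\mathrm{Id}-P)x|^2\le d/[2(u_*-u^-)]$. The Cauchy–Schwarz inequality gives

$$|z_\perp|^2\le\Big(1+\frac{4\kappa^2}{u_*-u^-}\Big)\Big(|w|^2+\frac d2\Big).$$

Hence $2|w|^2+d\ge2\eta r^2$. If $P=\mathrm{Id}$, then $r=|w|$ and this holds with $\eta=1$. This proves Eq. (A3).

In the equality case, Eq. (A5) requires $\operatorname{tr}V=\|V\|=\Delta$ and $d=0$. Therefore $(\mathrm{Id}-P)w=-z_\perp$. Equality in Eq. (A4) requires $(1+r)w=r(1+r)e+(r-1)z_\perp$. Applying $\mathrm{Id}-P$ gives $z_\perp=0$, and then $w=re$. Equality in the polarization bound now yields $e\cdot Ve=\Delta$, with $e=\pm e_1$. Together with $\operatorname{tr}V=\Delta$, this proves the claim. ∎

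### 2. Proof of Theorem 1

Introduce a new time by $ds=[\theta+\eta(1-\theta)]\,dt$. Its period is $T_*\ge\eta T$. The function $v_*=\|V\|\,dt/ds$ takes values in $[0,\Delta]$, and Eq. (A3) becomes

$$\frac{dr}{ds}\le\frac{v_*}{2\kappa}(1+r)^2-2\kappa r. \tag{A6}$$

Suppose that $\int_0^T\|V\|\,dt<\Delta T^+(\eta T)$. Then $\int_0^{T_*}v_*\,ds<\Delta T^+(T_*)$. By the scalar result, zero is not a periodic eigenvalue of $-d^2/ds^2+\kappa^2-\lambda v_*$ for any $\lambda\in[0,1]$. By continuity in $\lambda$, the lowest periodic eigenvalue $E_0$ at $\lambda=1$ is positive.

Let $y>0$ be its eigenfunction. The periodic function $p=y'/y$ satisfies $p'=\kappa^2-p^2-v_*-E_0$. Since $p'\le-E_0$ whenever $|p|\ge\kappa$, periodicity forces $|p|<\kappa$. Thus $\bar r=(\kappa-p)/(\kappa+p)$ is positive and periodic, and

$$\bar r'=\frac{v_*+E_0}{2\kappa}(1+\bar r)^2-2\kappa\bar r .$$

Comparison with Eq. (A6) gives a number $r_1<\bar r(0)$ such that $r(0)\le\bar r(0)$ implies $r\le r_1$ one period later. A solution starting with $r=\bar r(0)$ therefore has $r\le r_1$ at every positive multiple of $T$.

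If $V$ were stabilizing, its monodromy matrix $M$ would be power-bounded with determinant one. It would be diagonalizable with eigenvalues of modulus one, so a sequence of its positive powers would converge to the identity. The solution above would then return arbitrarily close to its initial state, a contradiction. ∎

### 3. Shape of nearly optimal controls

We prove the second assertion of Theorem 3(i). The first follows from Theorems 1 and 2.

Let $V$ be stabilizing with cost $\Delta L+o(1)$, and take a solution with $r(0)=0$. By Eq. (A1),

$$\frac d{dt}\log|Pz|\ge\kappa-\frac{1+2r}{2\kappa}\|V\| .$$

If $r$ stayed below a fixed level, this solution would be unbounded for large $T$. So $r$ reaches any fixed level once $T$ is large.

Set $\sigma=\int_0^r d\rho/G(\rho)\in[0,L)$ and fix a small $\delta>0$. There is an interval $[t_1,t_2]$ on which $\sigma$ goes from $\delta$ to $L-\delta$ and stays between these values. On it, Eq. (A3) gives $\dot\sigma\le\theta-h(1-\theta)$ for some $h=h(\delta)>0$.

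If $t_2-t_1\ge T$, the mean of $\theta$ on this interval would be $O(1/T)$ and $\sigma$ would decrease overall. Hence $t_2-t_1<T$ for large $T$. The nonnegative quantity $Z=\operatorname{tr}V-\Delta\dot\sigma$ therefore satisfies

$$\int_{t_1}^{t_2}Z\,dt\le2\Delta\delta+o(1).$$

For $\delta'>\delta$, take a subinterval on which $\sigma$ crosses $[\delta',L-\delta']$ without leaving it. Its length is at least $L-2\delta'$, since $\dot\sigma\le1$. There, $Z$ is a continuous function of $V$ and of the normalized state, which range over a compact set. By Lemma A it vanishes only if $V=\Delta e_1e_1^{\mathsf T}$. Consequently, for some constant $K(\delta')$,

$$\|V-\Delta e_1e_1^{\mathsf T}\|\le\delta'+K(\delta')Z .$$

Let $T\to\infty$, then $\delta\to0$, then $\delta'\to0$. We find that $V$ approaches $\Delta e_1e_1^{\mathsf T}$ in $L^1$ on an interval of length $L-o(1)$. This uses up all of the cost except $o(1)$, which proves the assertion. ∎

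## Appendix B: Monodromy matrix in the large $T$ limit

Let $\Phi$ be the propagator of Eq. (1), and $\Phi_0$ the propagator for $V=0$. For $1\le k\le n$, define

$$\Sigma_k=\kappa_1+\dots+\kappa_k,\qquad F_k=e^{-\Sigma_kT}\operatorname{tr}\wedge^kM .$$

Up to sign, $\operatorname{tr}\wedge^kM$ is a coefficient of the characteristic polynomial of $M$.

The matrices $e^{-\Sigma_kt}\wedge^k\Phi_0(t)$ are bounded for $t\ge0$, and $V$ enters the equation for $\wedge^k\Phi$ linearly. The term of order $i$ in the Dyson series of the normalized propagator is thus bounded by $K(K\|V\|_1)^i/i!$, with $K$ independent of $T$. Hence these propagators, the $F_k$, and their derivatives of each order with respect to $V$ are bounded on bounded sets of $L^1$, uniformly in $T$. We call this the *uniform bound*.

If $V$ is supported in a fixed interval, $M$ is conjugate to $\Phi_0(T)S$, where $S$ does not depend on $T$. For $i,j\le n$, the entry $S_{ij}$ is the coefficient of $e^{\kappa_it}e_i$ after the pulse in the solution equal to $e^{\kappa_jt}e_j$ before it.

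### 1. One mode

Let $v_0=\Delta\mathbf 1_{[-\ell,\ell]}$. The bound state of this well is

$$\psi(t)=\frac{\cos\omega t}{\cos\omega\ell}\ \ (|t|\le\ell),\qquad \psi(t)=e^{-\kappa(|t|-\ell)}\ \ (|t|\ge\ell).$$

Put $\phi=e^{-\kappa\ell}\psi$ and $c=e^{-\kappa L}/(2\kappa)$. Let $M_1(v)$ be the monodromy matrix of $\ddot y+(v-\kappa^2)y=0$, and set $a(v)=e^{-\kappa T}\operatorname{tr}M_1(v)$.

Variation of constants gives $\delta a=-\int k_v\,\delta v\,dt$, where, for the scalar propagator,

$$k_v(t)=e^{-\kappa T}\Phi_{12}(t+T,t),\qquad \dot k_v(t)=e^{-\kappa T}(\Phi_{22}-\Phi_{11})(t+T,t).$$

Let $\chi$ be the odd solution for the isolated pulse $v_0$, normalized so that $\chi=e^{\kappa t}+\beta e^{-\kappa t}$ for $t>\ell$. One period acts by

$$\phi\mapsto-e^{-\kappa T}(\chi+\beta\phi),\qquad \chi\mapsto e^{\kappa T}\phi-\beta e^{-\kappa T}(\chi+\beta\phi).$$

The Wronskian of $\phi$ and $\chi$ is $2\kappa$, so

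$$a(v_0)=-2\beta e^{-2\kappa T},\qquad k_{v_0}=\frac{\phi^2+e^{-2\kappa T}(\chi^2-\beta^2\phi^2)}{2\kappa}.$$

With the uniform bound, this gives

$$a(v_0)=O(e^{-2\kappa T}),\qquad \|k_v-c\psi^2\|_{C^1[-T/2,T/2]}\to0 \tag{B1}$$

whenever $T\to\infty$ and $\|v-v_0\|_1\to0$.

### 2. Coupled modes

Decompose

$$V=\begin{pmatrix}v&b^{\mathsf T}\\ b&W\end{pmatrix},\qquad m=\int_{-T/2}^{T/2}\operatorname{tr}W\,dt .$$

From $V\ge0$ and $V^2\le\Delta V$ we get

$$|b|^2\le v\operatorname{tr}W,\qquad |b|^2\le\Delta(\Delta-v). \tag{B2}$$

Let $s_j$ solve $\ddot s_j+u_js_j=0$ with $s_j(0)=0$ and $\dot s_j(0)=1$. For $g\in L^2(-\ell,\ell)$, with all integrals over this interval, define

$$Q_j(g)=\frac12\iint g(t)\,s_j(|t-t'|)\,g(t')\,dt\,dt',\qquad \mathcal E_j(g)=\frac{\|g\|_2^2}{\Delta}+Q_j(g),$$

and, for $j\le n$,

$$R_j(g)=\frac1{2\kappa_j}\int e^{\kappa_jt}g\,dt\int e^{-\kappa_jt}g\,dt .$$

**Lemma B.** *Let $n\ge2$ and $\kappa_1>\dots>\kappa_n$. Suppose that $T\to\infty$ and $\|V-V_0\|_1\to0$. Let $g_j$ be the restriction of $\psi b_j$ to $[-\ell,\ell]$, and let $a=a(v)$. Then, for $1\le k\le n$,*

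$$F_k=a+\delta_{k1}\epsilon^2+c\sum_{j=2}^NQ_j(g_j)-c\sum_{j=2}^kR_j(g_j)+o(|a|+m+\epsilon^2). \tag{B3}$$

*Proof.* First replace $b$ by zero. Then $M=M_1\oplus M_\perp$ and

$$\operatorname{tr}\wedge^kM=\operatorname{tr}M_1\operatorname{tr}\wedge^{k-1}M_\perp+\operatorname{tr}\wedge^kM_\perp+\operatorname{tr}\wedge^{k-2}M_\perp .$$

Apply the uniform bound to the transverse system, using $\|W\|_1\to0$ and the distinctness of the rates. The contributions to $F_k$ are as follows.

- The first term gives $a(1+o(1))$.
- The second gives $\epsilon^2(1+o(1))$ for $k=1$. For $k\ge2$ it gives $O(e^{-(\kappa-\kappa')T})=o(\epsilon^2)$, for some $\kappa'<\kappa_2$.
- The third is absent for $k=1$ and gives $O(e^{-\kappa T})=o(\epsilon^2)$ otherwise.

Next, $F_k$ is even in $b$, as one sees by reversing the transverse coordinates. By Eq. (B2), $\|b\|_1^2=O(m)$. The square of the $L^1$ norm of $b$ outside $[-\ell,\ell]$ is $o(m)$, because the integral of $v$ there tends to zero. By the uniform bound, the change of $F_k$ due to $b$ is therefore, up to $o(m)$, its quadratic term at $V_0$ evaluated on $b\mathbf 1_{[-\ell,\ell]}$.

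As $T\to\infty$, $e^{-\Sigma_kT}\wedge^k\Phi_0(T)$ converges to the projector on the wedge of the $k$ fastest growing directions. The required quadratic form thus converges to the quadratic term of $\det(S_{ij})_{i,j\le k}$.

At $b=0$, this block is $\mathrm{diag}(0,1,\dots,1)$. To first order in $b$, the incoming solution $\phi e_1$ generates

$$x_j(t)=-e^{-\kappa\ell}\int_{-\ell}^ts_j(t-t')g_j(t')\,dt' .$$

Outgoing growing amplitudes are obtained from Wronskians with $\phi$ for the first mode, and with $e^{-\kappa_jt}$ for mode $j$. To leading order,

$$S_{11}=c\sum_{j=2}^NQ_j(g_j),$$

$$S_{1j}=-\frac{e^{-\kappa\ell}}{2\kappa}\int e^{\kappa_jt}g_j\,dt,\qquad S_{j1}=-\frac{e^{-\kappa\ell}}{2\kappa_j}\int e^{-\kappa_jt}g_j\,dt. \tag{B4}$$

The quadratic term of the determinant is $S_{11}-\sum_{j=2}^kS_{1j}S_{j1}$, and $S_{1j}S_{j1}=cR_j(g_j)$. ∎

## Appendix C: Construction of the control

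We prove Theorem 2. Modes with $u_j>0$ need no control, and modes with $u_j=0$ are stabilized by an arbitrarily small constant stiffness. We may thus assume $N=n$. For $n=1$, a pulse slightly longer than $T^+(T)$ is stabilizing, so let $n\ge2$.

### 1. Distinct growth rates

Take $V=\Delta\nu\nu^{\mathsf T}$ on $[-\ell,\ell+\epsilon^2\tau]$ and $V=0$ elsewhere, where $\nu$ is the unit vector along

$$e_1+\frac{\epsilon}{\Delta\psi(t)}\sum_{j=2}^n\gamma_j(t)e_j,\qquad \gamma_j=\gamma_j^0+p_j\,te^{\kappa_jt}. \tag{C1}$$

The $n$ free parameters are $\tau,p_2,\dots,p_n$. Choose a smooth odd $\gamma_2^0$ with $cR_2(\gamma_2^0)=-1$. For $j\ge3$, take $\gamma_j^0=\delta\,te^{-\kappa_jt}$ with a fixed $\delta>0$, so that $R_j(\gamma_j^0)=0$. Each $R_j(\gamma_j)$ is then affine in $p_j$, with nonzero slope.

Uniformly for bounded parameters, $m=O(\epsilon^2)$ and $g_j=\epsilon\gamma_j+o(\epsilon)$ in $L^1$. During the pulse,

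$$v=\Delta-\frac{\epsilon^2}{\Delta\psi^2}\sum_j\gamma_j^2+O(\epsilon^4).$$

Equation (B1) gives $a=c\epsilon^2\big(\sum_j\|\gamma_j\|_2^2/\Delta-\Delta\tau\big)+o(\epsilon^2)$. By Lemma B, $\epsilon^{-2}F_k$ converges locally uniformly to

$$f_k=\delta_{k1}+c\Big[\sum_{j=2}^n\mathcal E_j(\gamma_j)-\Delta\tau-\sum_{j=2}^kR_j(\gamma_j)\Big].$$

The map $(f_1,\dots,f_n)$ vanishes at $p=0$ and $\tau=\tau_0$, where

$$\Delta\tau_0=\frac1c+\sum_{j=2}^n\mathcal E_j(\gamma_j^0). \tag{C2}$$

This zero is nondegenerate. Indeed, $\partial_\tau f_1\ne0$, and $f_k-f_{k-1}$ depends only on $p_k$, with nonzero slope.

Let $c_k$ be the values of $\operatorname{tr}\wedge^kM$ that correspond to the multipliers $e^{\pm i\vartheta_j}$. Since $\epsilon^{-2}e^{-\Sigma_kT}c_k\to0$, Brouwer's degree gives, for all large $T$, parameters tending to $(\tau_0,0)$ for which

$$\operatorname{tr}\wedge^kM=c_k,\qquad k=1,\dots,n .$$

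As $M$ is symplectic, these $n$ numbers determine its characteristic polynomial. The multipliers are then distinct and of modulus one, so $V$ is stabilizing. Its cost is

$$\Delta L+(\Delta\tau_0+o(1))\epsilon^2. \tag{C3}$$

### 2. Repeated slower rates

Now assume only $\kappa_1>\kappa_2$. Use Eq. (C1) with $\epsilon$ replaced by $1/T$ and with $\gamma_j^0=te^{-\kappa_jt}$ for all $j\ge2$.

Add fixed diagonal pulses on modes $2,\dots,n$, centered at $T/2$, and let $S'$ be their matrix when centered at zero. Choose them with arbitrarily small total cost and with positive, distinct gains $h_j=S'_{jj}$. Put $\lambda_j=h_je^{\kappa_jT}$.

The monodromy matrix is conjugate to $\Phi_0(T/2)S'\Phi_0(T/2)S$. By the Cauchy–Binet formula,

$$\operatorname{tr}\wedge^kM=e^{\kappa T}\sum_{\substack{I\subset\{2,\dots,n\}\\|I|=k-1}}\Big(\prod_{j\in I}\lambda_j\Big)\det S_{\{1\}\cup I}+O\big(e^{(\Sigma_k-\delta_0)T}\big)$$

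for some $\delta_0>0$, where $S_{\{1\}\cup I}$ is a principal submatrix. Set $A=\sum_j\mathcal E_j(\gamma_j)-\Delta\tau$ and $R_j=R_j(\gamma_j)$. Equation (B4), with the first variation $-c\int\psi^2(v-v_0)\,dt$ of $S_{11}$, gives

$$\det S_{\{1\}\cup I}=cT^{-2}\Big(A-\sum_{j\in I}R_j+o(1)\Big).$$

Let $\sigma_k$ and $\Pi_k$ be the coefficients of $\zeta^k$ in $\prod_j(1+\zeta\lambda_j)$ and in

$$\Pi(\zeta)=\prod_j(1+\zeta\lambda_j)\Big[A-\sum_j\frac{\zeta\lambda_jR_j}{1+\zeta\lambda_j}\Big],$$

respectively. Then

$$\frac{T^2\operatorname{tr}\wedge^kM}{c\,e^{\kappa T}\sigma_{k-1}}=\frac{\Pi_{k-1}}{\sigma_{k-1}}+o(1).$$

The linear map $(A,R_2,\dots,R_n)\mapsto(\Pi_k/\sigma_k)_{0\le k<n}$ converges as $T\to\infty$. Its limit is invertible. Indeed, if $|\Pi_k|\le\sigma_k$ for all $k$, evaluation at $\zeta=0$ and $\zeta=-1/\lambda_j$ gives

$$|A|\le1,\qquad |R_j|\le2\prod_{i\ne j}\frac{\lambda_i+\lambda_j}{|\lambda_i-\lambda_j|},$$

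and these bounds stay finite as $T\to\infty$.

The map $(\tau,p)\mapsto(A,R)$ has a nondegenerate zero with $p=0$, so the degree argument applies again. The cost tends to $\Delta L$ plus the arbitrarily small cost of the added pulses. ∎

## Appendix D: Second term of the optimal cost

We prove Theorem 3(ii).

### 1. Optimal tilt

We first show that each $\mathcal E_j$, $j\ge2$, is coercive on $L^2(-\ell,\ell)$. Let $\ddot y+u_jy=-g$ with zero data at $-\ell$, so that $Q_j(g)=-\int gy\,dt$. Define $z,w,E$ from $y$ as in Appendix A, with $D_j=u_j+\kappa^2>0$.

Let $\Gamma$ solve $\dot\Gamma=-G(\Gamma)$ with $\Gamma(\ell)=0$. By Eq. (A2), it is finite on $(-\ell,\ell]$ and is $O(1/(t+\ell))$. Since $E=o(t+\ell)$, the product $\Gamma E$ vanishes at both ends. Equation (A1) gives

$$\frac{1}{4\kappa}\frac{d(\Gamma E)}{dt}+gy=\frac{2\kappa\Gamma(z^2-w^2)-G(\Gamma)E}{4\kappa}+g\,\frac{(1-\Gamma)z+(1+\Gamma)w}{2\kappa}.$$

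The last term is at most

$$\frac{g^2}{\Delta}+\frac{\Delta}{8\kappa^2}\big[(1-\Gamma)^2z^2+(1+\Gamma)^2w^2\big].$$

After this substitution, the coefficient of $w^2$ is zero and that of $z^2$ is $\Gamma(1-\Delta/2\kappa^2)\le0$. Integrating, and using $G\ge\Delta/2\kappa$, we obtain

$$\mathcal E_j(g)\ge\frac{\Delta D_j}{4\kappa^2}\|y\|_2^2 .$$

Together with $\|g\|_2^2/\Delta\le\mathcal E_j(g)+\|g\|_2\|y\|_2$, this proves coercivity.

Now let $\mu>0$ be the minimum of $\mathcal E_2$ under the constraint $R_2=-1$. The form $\mathcal E_2$ splits into even and odd parts, and

$$2\kappa_2R_2(g)=\Big(\int g\cosh\kappa_2t\,dt\Big)^2-\Big(\int g\sinh\kappa_2t\,dt\Big)^2 .$$

So the minimum is attained by an odd function, and $\mathcal E_2\ge-\mu R_2$ for all $g$. With $B=\int g\sinh\kappa_2t\,dt$, the Euler–Lagrange equation is

$$\frac{g(t)}\Delta+\frac12\int s_2(|t-t'|)g(t')\,dt'=\frac{\mu B}{2\kappa_2}\sinh\kappa_2t .$$

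Applying $d^2/dt^2-\kappa_2^2$ gives $\ddot g+\omega_2^2g=0$, hence $g\propto\sin\omega_2t$.

For $t\ge\ell$, the integral term equals $-B\cosh(\kappa_2t)/(2\kappa_2)$. Thus $g$ and $\dot g$ match a multiple of $\cosh\kappa_2t+\mu\sinh\kappa_2t$ at $t=\ell$. This gives

$$\frac{\mu-1}{\mu+1}=q,\qquad\text{so that}\qquad \frac{1+\mu}{c}=\frac{4\kappa e^{\kappa L}}{1-q}.$$

Choose $\gamma_2^0$ proportional to this minimizer in Eqs. (C2)–(C3), and let $\delta\to0$ after $T\to\infty$. This proves the upper bound in Eq. (3).

### 2. Matching lower bound

Let $V$ be stabilizing with cost at most $\Delta L+O(\epsilon^2)$. By Appendix A, we may shift time so that $\|V-V_0\|_1\to0$. Put $X=\int v\,dt-\Delta L$, so that the excess cost is $X+m$.

All multipliers have modulus one, so $F_1$ and $F_2$ are $O(e^{-\kappa T})=o(\epsilon^2)$. Lemma B first gives $a=O(m+\epsilon^2)$, and then

$$-a=\epsilon^2+c\sum_{j\ge2}Q_j(g_j)+o(m+\epsilon^2),\qquad cR_2(g_2)=-\epsilon^2+o(m+\epsilon^2). \tag{D1}$$

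Let $\bar v=\Delta\mathbf 1_{[t_-,t_+]}$, with $t_-<0<t_+$, have the same integral as $v$ on each half of $[-T/2,T/2]$. Then $t_\pm\to\pm\ell$. By translation invariance and Eq. (B1),

$$a(\bar v)=-(c+o(1))X+O(e^{-2\kappa T}). \tag{D2}$$

Also $a-a(\bar v)=\int\bar k\,(\bar v-v)\,dt$, where $\bar k$ is the average of $k_{v'}$ over $v'$ in the segment from $\bar v$ to $v$. By the choice of $\bar v$, we may subtract the constant $\bar k(t_\pm)$ from $\bar k$ on the corresponding half-period.

By Eq. (B1), $\bar k$ approaches $c\psi^2$ in $C^1$. The function $\psi^2$ decreases strictly with $|t|$ and has nonzero slope at $\pm\ell$. So for large $T$, $\bar k-\bar k(t_\pm)$ is positive inside $(t_-,t_+)$ and negative outside $[t_-,t_+]$. The integrand is therefore nonnegative everywhere.

We keep only the inside part and use Eq. (B2), which gives $\Delta-v\ge|b|^2/\Delta$ and $\int|b|^2dt\le\Delta m$. This yields

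$$a-a(\bar v)\ge\frac c\Delta\int_{-\ell}^{\ell}(\psi^2-1)|b|^2dt-o(m). \tag{D3}$$

Combining Eqs. (D1)–(D3),

$$X+m\ge\frac{\epsilon^2}{c}+\sum_{j\ge2}\mathcal E_j(g_j)+\Big(m-\frac1\Delta\int_{-\ell}^{\ell}|b|^2dt\Big)-o(m+\epsilon^2).$$

The term in parentheses is nonnegative. By coercivity and $\psi\ge1$ on $[-\ell,\ell]$, its sum with $\sum_j\mathcal E_j(g_j)$ is at least a fixed positive multiple of $m$. Since $X+m\le O(\epsilon^2)$, it follows that $m=O(\epsilon^2)$.

Finally, $\mathcal E_2(g_2)\ge-\mu R_2(g_2)=\mu\epsilon^2/c+o(\epsilon^2)$ by Eq. (D1). Hence

$$X+m\ge\Big(\frac{1+\mu}{c}+o(1)\Big)\epsilon^2 ,$$

which completes the proof of Eq. (3). ∎

## Appendix E: Weak springs

We prove Proposition 4. For a compactly supported control, write $\hat S=(S_{ij})_{i,j\le2}$.

Start with $\kappa_2=\kappa$. A pulse $\frac12\kappa^2\nu\nu^{\mathsf T}$ of unit duration and fixed direction has $\hat S=\mathrm{Id}-(1-h)\nu\nu^{\mathsf T}$, with $0<h<1$. If $\nu$ makes an angle $\pi/4$ with a given vector, this matrix turns that vector, in either chosen sense, by a fixed angle in $(0,\pi/4)$.

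For widely separated pulses, $\hat S$ tends to the product of the individual matrices. Some finite train $V_1$ of such pulses therefore has $S_{11}(V_1)<0$. By continuity, this persists for $\kappa_2<\kappa$ close enough to $\kappa$, and we may take $\kappa_2^2>\kappa^2/2$.

For $s\in[0,1]$, the matrix $U^-+sV_1$ is negative definite, so no nonzero solution decays at both ends of the time axis. Thus $\det\hat S(sV_1)$ never vanishes and remains positive.

Now apply $sV_1$ near $t=0$. At $T/2$, add a pulse $\kappa^2e_2e_2^{\mathsf T}$ of duration $\lambda\in[0,\pi/\sqrt{\kappa^2-\kappa_2^2}]$. Its gain $h_2(\lambda)$ equals $1$ at the first endpoint and $-e^{-\kappa_2\lambda}$ at the second. As $T\to\infty$, uniformly in $(s,\lambda)$,

$$F_1\to S_{11}(sV_1),\qquad F_2\to h_2(\lambda)\det\hat S(sV_1).$$

These limits have opposite signs on the respective opposite sides of the parameter rectangle. By the Poincaré–Miranda theorem, for all large $T$ we can give $\operatorname{tr}M$ and $\operatorname{tr}\wedge^2M$ the values that correspond to four distinct multipliers on the unit circle.

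These controls satisfy $V\le\kappa^2\mathrm{Id}$. They are therefore admissible for every $u^+>0$, and their cost is bounded independently of $u^+$ and $T$. ∎
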